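\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ch}{\operatorname{ch}}

\title{Finite-state independence of\\ Champernowne and Copeland--Erd\H{o}s words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Two normal words are finite-state independent if neither can be
  compressed by a finite automaton that consults the other.  We decide when
  this holds for the best known normal words.  Write the positive integers,
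  or the primes, one after the other in base~$a$, and do the same with
  either sequence in base~$b$.  The two words are finite-state independent
  if and only if $a$ and $b$ are multiplicatively independent.
  Independence holds for any number of pairwise multiplicatively
  independent bases and for all sequences that satisfy the density
  condition of Copeland and Erd\H{o}s.  On every alphabet this gives an
  infinite family of mutually independent normal words, containing
  Champernowne's word, each computable in linear time and logarithmic
  space.
\end{abstract}

\section{Introduction and statement of results}

An infinite word is \emph{normal}, in the sense of Borel~\cite{Borel}, when
in the limit it favours no block of symbols over another block of the same
length.  The standard examples are built by concatenation.  Write $(u)_b$
for the expansion of the integer~$u$ in base $b\ge2$, and for an infinite
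set $S=\{s_1<s_2<\cdots\}$ of positive integers put
\[
  \w_b(S)=(s_1)_b\,(s_2)_b\,(s_3)_b\cdots .
\]
Call $S$ \emph{large} if $s_m=m^{1+o(1)}$.  Copeland and
Erd\H{o}s~\cite{CE} proved that $\w_b(S)$ is normal for every large~$S$.
The set $\N$ of positive integers gives Champernowne's word~\cite{Champ},
and the set of primes gives the Copeland--Erd\H{o}s word:
\[
  123456789101112131415\cdots, \qquad 235711131719232931\cdots .
\]

Becher, Carton and Heiber~\cite{BCH} call two words \emph{finite-state
independent} if access to one does not improve the compression of the other
by finite automata.  The automaton has one head on each word and chooses
which head to move according to what it has read.  So it can search for a
useful alignment of the two words.  Almost all pairs are
independent~\cite{BCH}, but examples have been hard to produce.

\'Alvarez, Becher and Carton~\cite{ABC} characterized independence of
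normal words and computed one independent pair in doubly exponential time.
They asked for an efficient construction, and for a word independent of a
given normal word such as Champernowne's.  Pulari~\cite{Pulari} recently
computed a pair in polynomial time, and showed that every computable normal
word has a computable independent partner.  These constructions all make a
probabilistic argument effective: symbols are chosen so as to pass tests
attached to an enumeration of automata.  To our knowledge, no two of the
classical normal words were known to be independent.

We prove that a change of base is enough.  Recall that $a$ and $b$ are
\emph{multiplicatively independent} if they are not powers of the same
integer.  Several normal words are \emph{mutually} finite-state independent
if none can be compressed by an automaton that consults all the others,
each on its own tape.

\begin{theorem}[Independence Theorem]\label{thm:indep}
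  Let $b_1,\ldots,b_k$ be pairwise multiplicatively independent bases and
  let $S_1,\ldots,S_k$ be large sets.  Then the words
  $\w_{b_1}(S_1),\ldots,\w_{b_k}(S_k)$ are mutually finite-state
  independent.
\end{theorem}

For instance, the list of primes in base~$2$ is independent of the same
list in base~$3$.  Nothing is assumed about the sets except their growth,
and they may be chosen with knowledge of each other.  The exponent $1+o(1)$
cannot be replaced by an absolute constant greater than~$1$.  Indeed, if
$S$ consists of the integers without the digit~$b$ in base $b+1$, then
$s_m=O(m^{\log(b+1)/\log b})$, while $\w_{b+1}(S)$ and $\w_b(\N)$ are the
same sequence of digits.

For many natural sets the condition on the bases is also necessary.  Call
$S$ \emph{steady} if there is $\theta<1$ such that
\[
  s_{m+h}-s_m\sim h\,s_m/m
  \qquad\text{as $m\to\infty$, uniformly for } m^\theta\le h\le m .
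\]
Steady sets are large.  The positive integers, the primes, the squarefree
numbers and all arithmetic progressions are steady.

\begin{theorem}[Dichotomy Theorem]\label{thm:dich}
  Let $S$ and $S'$ be large sets which are either equal or both steady.
  Then $\w_a(S)$ and $\w_b(S')$ are finite-state independent if and only if
  $a$ and $b$ are multiplicatively independent.
\end{theorem}

The dividing line is thus the one in Cobham's theorem~\cite{Cobham}.  In
particular the two decimal words displayed above are \emph{not}
independent.  Although the $m$-th prime is far from~$m$, a finite automaton
can lock its heads on an integer and a prime that share a fixed proportion
of their digits.

The questions in~\cite{ABC} concern words on one alphabet.
Reducing the digits brings our examples to that setting.

\begin{theorem}\label{thm:algo}
  Let $b,b_1,b_2,\ldots$ be pairwise multiplicatively independent multiples
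  of~$b$, and let $y_i$ be obtained from $\w_{b_i}(\N)$ by reducing each
  digit modulo~$b$.  For every large set~$S$, the words
  $\w_b(S),y_1,y_2,\ldots$ are normal, and any finitely many of them are
  mutually finite-state independent.  The first $n$ symbols of each $y_i$
  can be written in time $O(n)$ and work space $O(\log n)$.
\end{theorem}

One can take for $b_i$ the numbers $bp$, where $p$ is a prime not
dividing~$b$.  Both complexity bounds are optimal.  As an example, a
partner for Champernowne's decimal word is obtained by counting in
base~$20$ and reducing the digits modulo~$10$.  The same proof also
strengthens Borel's theorem on almost all real numbers.

\begin{theorem}\label{thm:reals}
  For almost every real number~$\xi$, the expansions of~$\xi$ in any
  finitely many pairwise multiplicatively independent bases are mutually
  finite-state independent.
\end{theorem}

For heads that move together, the corresponding statement is joint
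normality; see Bergelson and Son~\cite{BS}.

The proof of Theorem~\ref{thm:indep} does not follow the run of an
automaton.  It shows that no monotone alignment of the words meets a rare
pattern often.  Along any alignment, the integers under the $k$ heads trace
a monotone curve.  Since the sets are large, this curve is nearly straight
at most scales.  On a straight piece the digits are driven by rotations of
the circle, and multiplicative independence forbids most linear relations
among their angles.

The plan of magnifying and then using the irrationality of $\log a/\log b$
goes back to Furstenberg~\cite{Furstenberg}; see also
Hochman~\cite{Hochman}.  Our sum over scales is an elementary relative of
the local entropy averages of Hochman and Shmerkin~\cite{HS}.  We count
alignments as in the first moment bound for common subsequences~\cite{CS},
and we pass from integers to infinite words through a power saving, as
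in~\cite{CE}.

Section~\ref{sec:def} fixes the definitions.  Section~\ref{sec:chains}
introduces unalignable words and shows that they are independent.
Theorems~\ref{thm:indep} and~\ref{thm:reals} are proved in
Section~\ref{sec:indep}, Theorem~\ref{thm:dich} in Section~\ref{sec:dich},
and Theorem~\ref{thm:algo} in Section~\ref{sec:algo}.
Section~\ref{sec:open} lists open problems.

\section{Primary definitions}\label{sec:def}

Alphabets are finite and have at least two symbols.  The alphabet of base
$b$ is $\{0,\ldots,b-1\}$.  Positions in a word start at~$1$, and $x[i..j]$
is the factor of~$x$ from position~$i$ to position~$j$.  Logarithms without
a subscript are natural.

\subsection{Normality}

An infinite word over $A$ is \emph{normal} if each finite word $v$ occurs
in it with limiting frequency $|A|^{-|v|}$.  If the digits of a normal word
in base $c^i$ are each rewritten as $i$ digits in base~$c$, the result is
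normal~\cite[Chapter~4]{Bugeaud}.  We refer to the factors $(s_m)_b$ of
$\w_b(S)$ as its \emph{blocks}.

\subsection{Automata}

We use the automata of~\cite{ABC}, with $k$ one-way input tapes over
alphabets $A_1,\ldots,A_k$.  There is a finite set $Q$ of states, one of
them initial.  Each transition reads one symbol from one tape and writes a
finite, possibly empty, word over an output alphabet~$A_0$.  Automata are
\emph{deterministic}: the transitions leaving a state all read the same
tape, and they read different symbols.  The automaton is \emph{complete} if
every state has a transition for every symbol of its tape.  A run is
\emph{accepting} if it starts in the initial state, reads an infinite word
on each tape and writes an infinite word.

If a complete automaton is fed independent uniform symbols, its states form
a Markov chain.  When the automaton is strongly connected, this chain has a
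unique stationary distribution~$\pi$.  For each state~$p$, the number
$\pi(p)$ is positive and $1/\pi(p)$ is the mean return time to~$p$.

\subsection{Finite-state independence}

An automaton is a \emph{compressor} if, on accepting runs, the first input
is determined by the other inputs and the output.  Suppose that it has an
accepting run on $(x_1,\ldots,x_k)$, whose first $T$ transitions read
$n_1(T)$ symbols of~$x_1$ and write $n_0(T)$ symbols.  Its
\emph{compression ratio} on this input is
\[
  \liminf_{T\to\infty}\frac{n_0(T)\log|A_0|}{n_1(T)\log|A_1|}.
\]
We say that $x_1$ is \emph{compressible given} $x_2,\ldots,x_k$ if some
compressor has ratio less than~$1$.  For $k=1$, the incompressible words
are exactly the normal ones~\cite{SS,Dai}.

\begin{definition}
  Normal words $x_1,\ldots,x_k$ are \emph{mutually finite-state
  independent} if none of them is compressible given the others.
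\end{definition}

For $k=2$ this is the definition of~\cite{BCH,ABC}, restricted to normal
words.  To prove that two words are not independent we use the following
part of the Characterization Theorem of \'Alvarez, Becher and Carton.

\begin{proposition}[{\cite[Theorem~1]{ABC}}]\label{pro:fair}
  Let $x$ and $y$ be finite-state independent normal words.  In the run on
  $(x,y)$ of a complete, strongly connected automaton with two input tapes,
  each state $p$ has limiting frequency~$\pi(p)$.
\end{proposition}

\section{Chains and unalignable words}\label{sec:chains}

A \emph{chain} is a finite subset of $\Z^k$ whose points can be listed so
that every coordinate is strictly increasing.  A \emph{pattern} of
length~$L$ is a non-empty set
$B\subseteq A_1^L\times\cdots\times A_k^L$, and its \emph{density} is
$\delta(B)=|B|/\prod_r|A_r|^L$.  An \emph{occurrence} of $B$ in words
$w_1,\ldots,w_k$ is a point $(i_1,\ldots,i_k)$ such that
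\[
  \bigl(w_1[i_1..i_1+L-1],\ldots,w_k[i_k..i_k+L-1]\bigr)\in B .
\]
For finite words, $\ch_B(w_1,\ldots,w_k)$ denotes the greatest size of a
chain of occurrences of~$B$.

\begin{definition}
  Infinite words $x_1,\ldots,x_k$ are \emph{unalignable} if there is a
  constant $C$ such that, for every $L$ and every pattern $B$ of
  length~$L$,
  \[
    \limsup_{T\to\infty}\frac{\ch_B(x_1[1..T],\ldots,x_k[1..T])}{T}
    \le C L\,\delta(B)^{1/k}.
  \]
\end{definition}

What matters here is that the bound is exponentially small in $L$ whenever
$\delta(B)$ is.

Cut an infinite run into consecutive pieces of $L$ transitions, called its
\emph{$L$-segments}.  If $F$ is a set of runs of length~$L$, with arbitrary
first states, let $B(F)$ be the set of tuples
$(w_1,\ldots,w_k)\in\prod_rA_r^L$ such that some run in $F$ reads a prefix
of $w_r$ on tape~$r$ for every~$r$.

\begin{lemma}\label{lem:rare}
  Let $\gamma$ be an infinite run on unalignable words.  For each $L$ let
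  $F_L$ be a set of runs of length~$L$, and suppose that the density of
  $B(F_L)$ tends to $0$ exponentially in~$L$.  Then the upper frequency of
  the $L$-segments of $\gamma$ that belong to $F_L$ tends to $0$ as
  $L\to\infty$.
\end{lemma}

\begin{proof}
  For $R\subseteq\{1,\ldots,k\}$, let $F_{L,R}$ consist of the runs in
  $F_L$ that move exactly the heads in~$R$.  Membership in $B(F_{L,R})$
  does not depend on the components outside~$R$.  To the $j$-th segment
  of~$\gamma$, if it lies in $F_{L,R}$, attach the following point.  For
  $r\in R$ its $r$-th coordinate is the first position that the segment
  reads on tape~$r$, and its other coordinates are equal to~$j$.  These
  points form a chain of occurrences of $B(F_{L,R})$.  Those given by the
  first $T$ transitions are occurrences in the prefixes of length $T+L$.
  Summing over~$R$, the upper frequency is at most
  $2^kCL^2\delta(B(F_L))^{1/k}$.
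\end{proof}

\begin{proposition}\label{pro:unalign}
  Unalignable normal words are mutually finite-state independent.
\end{proposition}

\begin{proof}
  By symmetry it suffices to show that $x_1$ is not compressible given
  $x_2,\ldots,x_k$.  Let $\gamma$ be the accepting run of a compressor on
  these words, and delete the states that $\gamma$ does not visit.  Put
  $\beta=\max_r|A_r|$.

  We first show that $n_1(T)$ grows linearly.  From every state there is a
  path of at most $|Q|$ transitions that reads the first tape.  On random
  input this path is followed with probability at least $\beta^{-|Q|}$.  So
  if $F_L$ is the set of runs of length $L$ that do not read the first
  tape, then $B(F_L)$ has density at most
  $|Q|(1-\beta^{-|Q|})^{\lfloor L/|Q|\rfloor}$.  By Lemma~\ref{lem:rare},
  for some $L$ at least half of the $L$-segments read the first tape, in
  the limit.  Hence $\liminf n_1(T)/T>0$.

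  Next we count the runs with short output, as in~\cite{ABC}.  Fix
  $\eta>0$.  Now let $F_L$ be the set of runs of length~$L$ that read some
  word $v$ on the first tape and write a word $w$ with
  $|A_0|^{|w|}\le e^{-\eta L}|A_1|^{|v|}$.  Fix $w_2,\ldots,w_k$, the first
  and last states of the run, and the number of symbols read on each tape.
  Then $w$ determines~$v$.  Otherwise, adding a beginning and a tail of
  $\gamma$ would give two accepting runs whose labels differ only on the
  first tape.  There are at most $2e^{-\eta L}|A_1|^{|v|}$ choices for~$w$,
  so $B(F_L)$ has density at most $2|Q|^2(L+1)^ke^{-\eta L}$.

  By Lemma~\ref{lem:rare} we can choose $L$ so that the segments in $F_L$
  have upper frequency less than~$\eta$.  Summing over the other segments
  gives, for large~$T$,
  \[
    n_0(T)\log|A_0|\ge\bigl(n_1(T)-\eta T\bigr)\log|A_1|-\eta T .
  \]
  Since $\eta$ is arbitrary and $\liminf n_1(T)/T>0$, the compression ratio
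  is at least~$1$.
\end{proof}

Determinism was used only to obtain $\liminf n_1(T)/T>0$.  So
non-deterministic compressors fail as well, along every accepting run with
this property.

\section{Proof of the Independence Theorem}\label{sec:indep}

Fix pairwise multiplicatively independent bases $b_1,\ldots,b_k$, with
$k\ge2$.  In this section the constants implied by $O(\cdot)$ depend only
on these bases.  Given a length $L\ge1$, we write
\[
  q_r=b_r^L,\qquad q=\max_r q_r\ge3 .
\]

\subsection{From multiplicative independence to few resonances}

\begin{lemma}\label{lem:expsum}
  Let $v_1,\ldots,v_k\in[-1,1]$ be pairwise at distance at least
  $\vartheta>0$, and let $F(z)=\sum_ra_re^{v_rz}$ with real coefficients.
  Suppose that $|F|\le\eta$ at $2^{k-1}$ points of $[0,1]$ which are
  pairwise at distance at least $1/H$.  Then
  $|a_r|\le e\,(2e^2H/\vartheta)^{k-1}\eta$ for every~$r$.
\end{lemma}

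\begin{proof}
  We use induction on the number of terms, the case of one term being
  clear.  Given~$r$, choose $s\ne r$ and put
  \[
    F_1(z)=e^{v_sz}\bigl(e^{-v_sz}F(z)\bigr)'
          =\sum_{j\ne s}a_j(v_j-v_s)e^{v_jz}.
  \]
  Split the points into consecutive disjoint pairs.  By the mean value
  theorem, each pair encloses a point where $|F_1|\le2e^2H\eta$.  These
  $2^{k-2}$ points are again at distance at least $1/H$ from each other.
  Apply the induction hypothesis to~$F_1$.
\end{proof}

The next lemma is the only place where the arithmetic of the bases is used.

\begin{lemma}\label{lem:powers}
  There is $\vartheta>0$ with the following property.  For every integer
  $H\ge1$ there are integers $d_1,\ldots,d_k$, a real number $\Lambda$, and
  numbers $v_1,\ldots,v_k\in[-1,1]$ pairwise at distance at
  least~$\vartheta$, such that $d_r\log b_r=\Lambda+v_r/H$ for every~$r$.
\end{lemma}

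\begin{proof}
  Let $\Gamma$ be the group of vectors $(d_r\log b_r-\Lambda)_{r}$ with
  $d\in\Z^k$ and $\Lambda\in\R$.  Its closure, like every closed subgroup
  of $\R^k$, contains a linear subspace $V$ with which it coincides
  near~$0$.  By Dirichlet's approximation theorem there are positive
  integers $d_r$ for which the numbers $d_r\log b_r$ are arbitrarily close
  to one another.  These numbers are distinct, by multiplicative
  independence.  Hence $V$ contains a vector $v^*$ with distinct
  coordinates, and we may scale it to lie in $[-1/2,1/2]^k$.  Let
  $2\vartheta$ be the least distance between its coordinates.  Since
  $v^*/H\in V$, there is an element $v/H$ of $\Gamma$ with
  $|v_r-v^*_r|\le\vartheta/2$ for all~$r$.
\end{proof}

A \emph{site} on tape $r$ is a pair $(r,i)$ with $i\in\Z$.  Given positive
real numbers $\alpha_1,\ldots,\alpha_k$, called \emph{slopes}, the
\emph{angle} of this site is $\lambda(r,i)=\alpha_rb_r^{-i}$.

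\begin{definition}
  Let $0<\omega<1$.  The site $(r,i_r)$ is \emph{$\omega$-resonant} if
  there are integers $i_s$ for $s\ne r$, and integers
  $c_1,\ldots,c_k\in[-q,q]$ with $c_r\ne0$, such that the terms
  $\tau_s=c_s\lambda(s,i_s)$ satisfy
  \[
    \max_s|\tau_s|=|\tau_r|
    \qquad\text{and}\qquad
    |\tau_1+\cdots+\tau_k|\le\omega|\tau_r| .
  \]
\end{definition}

\begin{lemma}\label{lem:resonant}
  For every $L$ there are $\omega\in(0,1)$, with $\log(1/\omega)=O(L)$, and
  an integer $D$ such that the following holds for all slopes.  If $r$ is a
  tape and $J$ is an interval of at least $D$ integers, then at most
  $|J|/q$ of the sites $(r,i)$ with $i\in J$ are $\omega$-resonant.
\end{lemma}

\begin{proof}
  Let $H\ge2$ be an integer to be chosen.  Take $d$, $\Lambda$ and $v$ from
  Lemma~\ref{lem:powers}, and define $\omega$ and $D$ by
  \[
    1/\omega=2ke^2(2e^2H/\vartheta)^{k-1},\qquad D=H\max_s|d_s| .
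  \]
  In a relation that makes $(r,i_r)$ resonant, replace $c_s$ by $0$
  whenever $|\tau_s|<\omega|\tau_r|$.  The new sum has absolute value at
  most $k\omega|\tau_r|$.  There are at most $(3q)^k$ possibilities for the
  new vector~$c$.  Fix one, let $P\ni r$ be its support, and for
  $i\in\Z^P$ write $\tau_s(i)=c_s\lambda(s,i_s)$.  We bound the size of the
  set $\mathcal R$ of all $i\in\Z^P$ such that
  \[
    i_r\in J,\qquad
    \omega\le\frac{|\tau_s(i)|}{|\tau_r(i)|}\le1\quad(s\in P),\qquad
    \Bigl|\sum_{s\in P}\tau_s(i)\Bigr|\le k\omega|\tau_r(i)| .
  \]

  Consider the map that sends $(i,h)\in\mathcal R\times\{0,\ldots,H-1\}$ to
  $i'=(i_s+hd_s)_{s\in P}$.  We have
  \begin{equation}\label{eq:shift}
    \tau_s(i)=\tau_s(i')\,e^{h\Lambda}e^{v_sh/H}.
  \end{equation}
  Fix $i'$ and put $F(z)=\sum_{s\in P}\tau_s(i')e^{v_sz}$.  Each preimage
  $(i,h)$ of $i'$ gives $|F(h/H)|\le ek\omega|\tau_r(i')|$, and different
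  preimages have different~$h$.  If there were $2^{k-1}$ preimages,
  Lemma~\ref{lem:expsum} would give $|\tau_r(i')|\le|\tau_r(i')|/2$, which
  is false.  So there are fewer.

  In the image of the map, $i'_r$ takes at most $|J|+H|d_r|\le2|J|$ values.
  By~\eqref{eq:shift}, the ratio $|\tau_s(i')/\tau_r(i')|$ lies between
  $\omega e^{-2}$ and~$e^2$.  So, given $i'_r$, each other coordinate takes
  $O(\log H)$ values.  It follows that
  $H|\mathcal R|=O(|J|(\log H)^{k-1})$, and therefore
  $|\mathcal R|=O(|J|H^{-1/2})$.

  Summing over $c$, the number of resonant sites is $O(q^k|J|H^{-1/2})$.
  This is at most $|J|/q$ when $H$ is a suitable constant times $q^{2k+2}$.
  For this choice, $\log(1/\omega)=O(\log H)=O(L)$.
\end{proof}

From now on $\omega$ and $D$ are the numbers given by
Lemma~\ref{lem:resonant}, and we put
\begin{equation}\label{eq:GE}
  G=\lceil\log_2(4kq/\omega)\rceil=O(L),\qquad E=2(k+1)q/\omega .
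\end{equation}

\subsection{From few resonances to independent rotations}

Let $Z$ be a positive integer.  A site is \emph{usable}, for the given
slopes, if it is not $\omega$-resonant and its angle lies in $[E/Z,1/E]$.
The next lemma says that the rotations by well separated usable angles
behave independently, up to a constant factor for each of them.  The number
of rotations is not restricted.

\begin{lemma}\label{lem:rot}
  Let $\Sigma$ be a set of usable sites such that $|i-i'|\ge G$ for any two
  of its sites $(r,i)$ and $(r,i')$ on the same tape.  For each
  $\sigma=(r,i)\in\Sigma$ let $J_\sigma$ be an arc of $\R/\Z$ of length at
  most $3/q_r$.  Then the proportion of $h\in\{0,\ldots,Z-1\}$ such that
  $h\lambda(\sigma)\in J_\sigma$ for all $\sigma\in\Sigma$ is at most
  $\prod_{(r,i)\in\Sigma}(20/q_r)$.
\end{lemma}

\begin{proof}
  We may assume that $\Sigma$ is not empty.  We claim that for all integers
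  $c_\sigma\in[-q,q]$, not all zero,
  \begin{equation}\label{eq:dissoc}
    \frac1Z\le\Bigl|\sum_{\sigma\in\Sigma}c_\sigma\lambda(\sigma)\Bigr|
    \le\frac12 .
  \end{equation}
  Among the non-zero terms coming from tape~$r$, let $\tau_r$ be the one
  with the greatest angle; put $\tau_r=0$ if there is none.  Let
  $\tau=\max_r|\tau_r|$, so that $E/Z\le\tau\le q/E$.  On one tape the
  angles decrease by factors of at least~$2^G$.  Hence all the remaining
  terms add up to at most $2kq2^{-G}\tau\le\omega\tau/2$ in absolute value.
  The site at which $\tau$ is attained is not resonant, so
  $|\sum_r\tau_r|>\omega\tau$.  The whole sum therefore has absolute value
  between $\omega\tau/2$ and $(k+1)\tau$.  Now~\eqref{eq:dissoc} follows
  from~\eqref{eq:GE}.

  The Fej\'er kernel $\sin^2(\pi q_rz)/(q_r\sin^2\pi z)$ is a non-negative
  trigonometric polynomial of degree less than $q_r$ with constant
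  term~$1$.  It is at least $4q_r/\pi^2$ for $|z|\le1/(2q_r)$.  Adding
  three translates and rescaling, we obtain a trigonometric polynomial
  $f_\sigma\ge0$, of degree less than~$q$ and with constant term
  $3\pi^2/(4q_r)$, such that $f_\sigma\ge1$ on~$J_\sigma$.  Next let
  \[
    g(z)=\frac{\pi^2}{4}
    \left(\frac{\sin\pi(z/Z-1/2)}{\pi(z/Z-1/2)}\right)^{2}.
  \]
  This function is non-negative and is at least $1$ on $[0,Z]$.  Its
  integral is $\pi^2Z/4$, and its Fourier transform vanishes outside
  $(-1/Z,1/Z)$.  By Poisson summation, $\sum_{h\in\Z}g(h)=\pi^2Z/4$, and
  $\sum_{h\in\Z}g(h)e^{2\pi\mathrm{i}h\xi}=0$ for $1/Z\le|\xi|\le1/2$.  The
  required proportion is at most
  \[
    \frac1Z\sum_{h\in\Z}g(h)\prod_{\sigma\in\Sigma}
      f_\sigma\bigl(h\lambda(\sigma)\bigr)
    =\frac{\pi^2}{4}\prod_{(r,i)\in\Sigma}\frac{3\pi^2}{4q_r}
    \le\prod_{(r,i)\in\Sigma}\frac{20}{q_r}.
  \]
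  The equality holds because, by~\eqref{eq:dissoc}, only the product of the
  constant terms survives the summation.
\end{proof}

\subsection{From rotations to chains of integers}

The following proposition is the core of the proof.

\begin{proposition}\label{pro:core}
  There is a constant $C_0$, depending only on the bases, with the
  following property.  Let $B$ be a pattern of length $L$ and let
  $\kappa=C_0L\,\delta(B)^{1/k}$.  Then there is $\varepsilon>0$ such that,
  for all large $X$, a chain in $[1,X]^k$ has at most $X^{1-\varepsilon}$
  points if each of its points $(u_1,\ldots,u_k)$ satisfies
  \begin{equation}\label{eq:rich}
    \ch_B\bigl((u_1)_{b_1},\ldots,(u_k)_{b_k}\bigr)\ge\kappa\log X .
  \end{equation}
\end{proposition}

\begin{proof}
  \emph{Parameters.}  By~\eqref{eq:GE} we can fix $C_0\ge14k$ such that
  $C_0L\ge240eG$ for every~$L$.  Since $\delta(B)\ge q^{-k}$, we have
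  $\kappa\ge14k/q$.

  For any slopes, the integers $i$ with $E/Z\le\lambda(r,i)\le1/E$ form an
  interval with at least $\log_{b_r}(Z/E^2)-1$ elements.  Fix $Z\ge2$ so
  large that, for each~$r$, this number exceeds both $D$ and
  $(1-1/q)\log_{b_r}Z$.  By Lemma~\ref{lem:resonant}, for all slopes,
  \begin{equation}\label{eq:usable}
    \text{tape $r$ has at least $(1-2/q)\log_{b_r}Z$ usable sites.}
  \end{equation}
  Let $\varphi(y)=y-1-\log y\ge0$, and put
  \[
    \zeta=\frac1Z\min\bigl\{\varphi(1-1/Z),\varphi(1+1/Z)\bigr\},\qquad
    \varepsilon=\min\Bigl\{\frac1{2q},\frac{\zeta}{4kq\log Z}\Bigr\}.
  \]

  Suppose that $X$ is large and that some chain of points
  satisfying~\eqref{eq:rich} has more than $X^{1-\varepsilon}$ elements.
  Then it contains points $u(0),\ldots,u(N)$, in increasing order, where
  $N=Z^n\ge X^{1-2\varepsilon}$ for some integer~$n$.  Choose $t$ uniformly
  in $\{0,\ldots,N-1\}$.

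  \medskip\noindent\emph{Most stages are flat.}
  The intervals of \emph{stage} $j$, for $0\le j\le n$, are obtained by
  cutting $[0,N)$ into $Z^j$ equal parts.  An interval of stage $j<n$ has
  $Z$ \emph{children} of stage $j+1$, numbered from $0$ to $Z-1$.  Let
  $I_j$ be the interval of stage $j$ that contains~$t$.  For $I=[t_0,t_1)$
  put $\ell_r(I)=u_r(t_1)-u_r(t_0)$, so that $t_1-t_0\le\ell_r(I)\le X$.
  An interval $I$ of stage less than $n$ is \emph{flat} if
  \[
    \bigl|Z\ell_r(I')/\ell_r(I)-1\bigr|\le1/Z
    \qquad\text{for every $r$ and every child $I'$ of $I$.}
  \]

  Let $y_{r,j}=Z\ell_r(I_{j+1})/\ell_r(I_j)$.  Given $I_j$, this variable
  has mean~$1$.  Therefore
  \[
    \sum_{j<n}\mathbb E\,\varphi(y_{r,j})
    =-\sum_{j<n}\mathbb E\log y_{r,j}
    =\mathbb E\log\frac{\ell_r(I_0)}{N\ell_r(I_n)}
    \le\log\frac XN\le2\varepsilon\log X .
  \]
  Given an interval $I_j$ that is not flat, the mean of
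  $\sum_r\varphi(y_{r,j})$ is at least~$\zeta$.  So the expected number of
  $j<n$ for which $I_j$ is not flat is at most
  $2k\varepsilon\log X/\zeta\le\log X/(2q\log Z)$.  Call $t$ \emph{typical}
  if there are at most $\log X/(q\log Z)$ such~$j$.  By Markov's
  inequality, $t$ is typical with probability at least~$1/2$.  Since
  $n\log Z\ge(1-1/q)\log X$, a typical $t$ lies in at least
  $(1-2/q)\log X/\log Z$ flat intervals.

  \medskip\noindent\emph{Most sites are good.}
  To a flat interval $I$ we attach the slopes $\alpha_r=\ell_r(I)/Z\ge1$,
  and we speak of the sites usable for~$I$.  A site is \emph{good} for~$t$
  if it is usable for some flat~$I_j$.  If $(r,i)$ is usable for~$I_j$,
  then
  \[
    E\,\ell_r(I_j)/Z\le b_r^i\le\ell_r(I_j)/E .
  \]
  For $j'>j$, flatness gives $\ell_r(I_{j'})\le2\ell_r(I_j)/Z<b_r^i$.
  Hence a good site is usable at exactly one flat stage.  It also satisfies
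  $1\le i\le n_r$, where $n_r=\lfloor\log_{b_r}X\rfloor+1\le2\log X$.

  By~\eqref{eq:usable}, a typical $t$ has at least $(1-2/q)^2\log_{b_r}X$
  good sites on tape~$r$.  So at most $1+4(\log_2X)/q\le7(\log X)/q$ of the
  sites $(r,i)$ with $1\le i\le n_r$ are not good.

  \medskip\noindent\emph{Witnesses.}
  For $i\ge L$, the \emph{window} at the site $(r,i)$ is the word formed by
  the digits of $u_r(t)$ of weights $b_r^{i-1},\ldots,b_r^{i-L}$.  Let
  $m=\lceil\kappa\log X/(2G)\rceil$.  A \emph{witness} consists of a list
  of $m$ elements of~$B$ and, for each~$r$, of integers
  $n_r\ge i_{r,1}>\cdots>i_{r,m}\ge L$ with gaps at least~$G$.  We say that
  $t$ \emph{satisfies} the witness if the $km$ sites $(r,i_{r,a})$ are good
  for~$t$ and, for each $a\le m$, the windows at
  $(1,i_{1,a}),\ldots,(k,i_{k,a})$ form the $a$-th element of the list.

  Every typical $t$ satisfies some witness.  Indeed, take the chain of
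  occurrences given by~\eqref{eq:rich} for~$u(t)$.  No two of its points
  use the same site.  So at most $7k(\log X)/q\le(\kappa\log X)/2$ of them
  use a site that is not good.  Remove these points, and keep every $G$-th
  remaining point, starting with the first.  At least $m$ points are left.

  \medskip\noindent\emph{The probability of one witness.}
  Fix a witness.  Let $I=[t_0,t_1)$ be flat, and suppose that $t$ lies in
  its child number~$h$.  By flatness,
  \[
    |u_r(t)-u_r(t_0)-h\alpha_r|\le(h+1)\alpha_r/Z+\alpha_r\le2\alpha_r .
  \]
  If a site $\sigma=(r,i)$ of the witness is usable for~$I$, dividing
  by~$b_r^i$ gives
  \[
    \bigl|u_r(t)b_r^{-i}-u_r(t_0)b_r^{-i}-h\lambda(\sigma)\bigr|
    \le2/E\le1/q_r .
  \]
  The window at $\sigma$ has the value prescribed by the witness exactly
  when $u_r(t)b_r^{-i}$ lies, modulo~$1$, in a certain arc of length
  $1/q_r$.  This forces $h\lambda(\sigma)$ into an arc $J_{\sigma,I}$ of
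  length at most $3/q_r$, which depends only on $\sigma$, $I$ and the
  witness.

  We define random variables $Y_0,\ldots,Y_{n-1}$.  If $I_j$ is not flat,
  let $Y_j=1$.  Otherwise let $\Sigma_j$ be the set of sites of the witness
  that are usable for~$I_j$, and let $h_j$ be the number of the child
  $I_{j+1}$.  Using the angles attached to~$I_j$, put
  \[
    Y_j=\begin{cases}
      \prod_{(r,i)\in\Sigma_j}(q_r/20)
        &\text{if $h_j\lambda(\sigma)\in J_{\sigma,I_j}$ for all
               $\sigma\in\Sigma_j$,}\\
      0 &\text{otherwise.}
    \end{cases}
  \]
  The variables $Y_0,\ldots,Y_{j-1}$ are determined by~$I_j$.  Given $I_j$,
  the number $h_j$ is uniform, so $Y_j$ has conditional mean at most~$1$ by
  Lemma~\ref{lem:rot}.  Hence $\mathbb E\prod_jY_j\le1$.  If $t$ satisfies
  the witness, each of the $km$ sites belongs to exactly one $\Sigma_j$,
  and $\prod_jY_j=\prod_r(q_r/20)^m$.  So $t$ satisfies the witness with
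  probability at most $\prod_r(20/q_r)^m$.

  \medskip\noindent\emph{Conclusion.}
  The number of witnesses is at most
  \[
    |B|^m\prod_r\binom{n_r}{m}
    \le|B|^m\Bigl(\frac{2e\log X}{m}\Bigr)^{km}
    \le|B|^m\Bigl(\frac{4eG}{\kappa}\Bigr)^{km}.
  \]
  The probability that $t$ is typical is therefore at most
  \[
    \delta(B)^m\Bigl(\frac{80eG}{\kappa}\Bigr)^{km}
    =\Bigl(\frac{80eG}{C_0L}\Bigr)^{km}\le3^{-km}<\frac12 .
  \]
  This is a contradiction.
\end{proof}

\subsection{From integers to infinite words}

\begin{proposition}\label{pro:words}
  If $S_1,\ldots,S_k$ are large, the words $x_r=\w_{b_r}(S_r)$ are
  unalignable.
\end{proposition}

\begin{proof}
  Fix a pattern $B$ of length~$L$, and take $\kappa$ and $\varepsilon$ from
  Proposition~\ref{pro:core}.  Let $T$ be large, and let $X$ be the
  greatest of the $T$-th elements of the sets~$S_r$.  Then
  $T\le X=T^{1+o(1)}$.  The blocks that meet $x_r[1..T]$ represent integers
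  at most~$X$, so they have length at most $2\log X$.  There are
  $O(T/\log T)$ of them, because all but $\sqrt T$ of them have length at
  least $\frac12\log_{b_r}T$.

  Consider a chain of occurrences of $B$ in the prefixes of length~$T$.
  Remove the points for which one of the $k$ factors of length~$L$ is not
  contained in a single block.  This removes $O(LT/\log T)=o(T)$ points.
  Each remaining point determines the tuple $(u_1,\ldots,u_k)$ of integers
  whose blocks contain its factors.  Group the points according to this
  tuple.  Along the chain every coordinate of the tuple is non-decreasing,
  so there are $O(T/\log T)$ groups.  The groups with fewer than
  $\kappa\log X$ points thus contain $O(\kappa T)$ points in total.

  The tuples of the other groups satisfy~\eqref{eq:rich}.  One block is
  involved in at most $2\log X$ groups, since these groups use different
  positions in it.  So, if we list these tuples in order and keep every
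  $\lceil2\log X\rceil$-th one, we get a chain.  By
  Proposition~\ref{pro:core} there are $O(X^{1-\varepsilon}\log X)$ such
  groups.  Each has at most $2\log X$ points, so together they have $o(T)$
  points.

  The original chain therefore has $O(L\,\delta(B)^{1/k}T)+o(T)$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
  The words are normal by~\cite{CE} and unalignable by
  Proposition~\ref{pro:words}.  Apply Proposition~\ref{pro:unalign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reals}]
  It suffices to consider $\xi\in[1,2)$ and one tuple of bases.  Let $x_r$
  be the expansion of the fractional part of $\xi$ in base~$b_r$.  Fix a
  pattern~$B$, and take $\kappa$ and $\varepsilon$ from
  Proposition~\ref{pro:core}.  Put $\beta=\max_rb_r$.  Given~$T$, let
  $X=2\beta^{T+1}$, and let $T_r\ge T$ be the least integer with
  $b_r^{T_r}\ge\beta^T$.  The integer
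  $u_r(\xi)=\lfloor\xi b_r^{T_r}\rfloor$ is at most~$X$, and its expansion
  is the digit $1$ followed by $x_r[1..T_r]$.

  Let $\Omega_T$ be the set of $\xi$ with
  $\ch_B(x_1[1..T],\ldots,x_k[1..T])\ge\kappa\log X$.  Elements of
  $\Omega_T$ that are pairwise at distance at least $\beta^{-T}$ give a
  chain of tuples $u(\xi)$ satisfying~\eqref{eq:rich}.  So, for large~$T$,
  the set $\Omega_T$ is covered by at most $X^{1-\varepsilon}$ intervals of
  length $2\beta^{-T}$, and its measure is $O(\beta^{-\varepsilon T})$.  By
  the Borel--Cantelli lemma, almost every $\xi$ lies in only finitely many
  $\Omega_T$.  There are countably many patterns and $\log X=O(T)$, so the
  expansions of almost every $\xi$ are unalignable.  They are almost surely
  normal~\cite{Borel}, and Proposition~\ref{pro:unalign} applies.
\end{proof}

\section{Proof of the Dichotomy Theorem}\label{sec:dich}

One direction of Theorem~\ref{thm:dich} is contained in
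Theorem~\ref{thm:indep}.  For the other, let $a$ and $b$ be powers of an
integer~$c$, and assume for a contradiction that $\w_a(S)$ and $\w_b(S')$
are finite-state independent.  Write $S=\{s_1<s_2<\cdots\}$ and
$S'=\{t_1<t_2<\cdots\}$.

Let $x$ and $y$ be these two words with their digits rewritten in base~$c$.
They are normal.  They are also independent, because a compressor reading
$x$ and $y$ can be simulated on the original words, with the same ratio, by
storing the unread part of one symbol from each tape.  The $m$-th block of
$x$ is $(s_m)_c$ preceded by a bounded number of zeros, and likewise for
$y$ and~$t_m$.  We construct automata that contradict
Proposition~\ref{pro:fair}.

\subsection{Equal sets}

\begin{proof}[Proof of Theorem~\ref{thm:dich} when $S=S'$]
  We compare the two words and skip the extra zeros.  The automaton has an
  initial state~$o$, a state $p_d$ for each digit~$d$, and a state $p'_d$
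  for each digit $d\ne0$.
  \begin{itemize}\itemsep0cm
  \item In state $o$ it reads a digit $d$ of $x$ and goes to~$p_d$.
  \item In state $p_d$ it reads a digit $d'$ of~$y$.  It goes to $o$ if
    $d'=d$, it goes to $p'_{d'}$ if $d=0\ne d'$, and otherwise it stays.
  \item In state $p'_d$ it reads a digit of~$x$.  It goes to $o$ if this
    digit is~$d$, and otherwise it stays.
  \end{itemize}
  This automaton is complete and strongly connected.  By induction on~$m$,
  it is in state $o$ at a moment when it has read exactly $m$ blocks of
  each word.  Between two such moments it visits $p'_1$ a bounded number of
  times.  The lengths of the blocks tend to infinity, so $p'_1$ has
  frequency~$0$.  But $\pi(p'_1)>0$.
\end{proof}

\subsection{Steady sets}

Let $S$ be steady with exponent~$\theta$, which we may take in $(0,1)$.
The definition and monotonicity give $s_{m'}\sim(m'/m)s_m$ uniformly for
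$m\le m'\le2m$.  In particular $s_{2m}\sim2s_m$, so $S$ is large.  It also
follows that, with $\mu=s_N/N$,
\begin{equation}\label{eq:steady}
  s_m\sim\mu m,\qquad
  s_m-s_{m'}=(1+o(1))\,\mu\,(m-m')+O(\mu N^\theta)
\end{equation}
as $N\to\infty$, uniformly when $m/N$ and $m'/N$ stay in a compact subset
of $(0,\infty)$.

A set with $s_m=Cm+O(\sqrt m)$ is steady.  This covers the arithmetic
progressions and the squarefree numbers.  By Huxley's
theorem~\cite{Huxley}, the number of primes in $(z,z+h]$ is asymptotic to
$h/\log z$, uniformly for $z^{3/5}\le h\le z$.  Together with the prime
number theorem, this shows that the primes are steady with $\theta=2/3$.

The automaton that we use depends on two positive integers $K$ and~$M$ with
$M^2K\le c^K$.  It works in \emph{rounds}.  In a round it reads $K$ digits
of~$x$, forming a word~$v$.  It then reads $y$ until either $v$ is a suffix
of the part of $y$ read in this round, or $MK$ digits of $y$ have been read
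in this round.  Then it is back in its initial state.  Restricted to its
accessible states, the automaton is complete and strongly connected.

Let $\rho K$ be the mean number of digits that a round reads on the second
tape when the input is random.  A round stops early with probability at
most $MKc^{-K}\le1/M$, so $M-1\le\rho\le M$.  The mean return time to the
initial state is $K+\rho K$.  By Proposition~\ref{pro:fair}, the first $j$
rounds on $(x,y)$ read $Kj$ digits of~$x$ and $(\rho+o(1))Kj$ digits
of~$y$.  Let $m_j$ and $m'_j$ be the indices of the blocks that contain the
last digits read from $x$ and $y$ in round~$j$.  In both words the first
$m$ blocks have total length $(1+o(1))\,m\log_cm$.  Hence
\begin{equation}\label{eq:speed}
  m'_j\sim\rho\,m_j .
\end{equation}

Between rounds, call \emph{offset} the number of digits read from~$y$ minus
the number read from~$x$.  The offset never decreases.  Moreover it cannot
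jump over a match:
\begin{itemize}
\item[$(*)$] If a round starts with offset at most $d$ and reads
  $x[i+1..i+K]$, and if this word equals $y[i+d+1..i+d+K]$, then the round
  ends with offset at most~$d$.
\end{itemize}
We show that~\eqref{eq:speed} drives the heads to blocks with a long common
factor.  There $(*)$ slows the second head so much that the run cannot get
past them.

\begin{proof}[Proof of Theorem~\ref{thm:dich} when $S$ and $S'$ are steady]
  \emph{Parameters.}  Let $\theta$ be an exponent valid for both sets, and
  put $\alpha=(1-\theta)/5$.  Write $t_N/s_N=\sigma_Nc^{g_N}$ with
  $1\le\sigma_N<c$ and $g_N\in\Z$.  From now on $N$ tends to infinity along
  a subsequence on which $\sigma_N$ has a limit~$\sigma$.  Choose an
  integer $f$ such that $\rho_0=c^f/\sigma$ exceeds $6/\alpha$.  Let
  $M=\lceil\rho_0\rceil+2$, and choose $K$ with $M^2K\le c^K$.  Then
  \[
    \rho_0<\rho\le M\le\rho_0+3,\qquad \alpha M>6,
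  \]
  and $\eta=\rho/\rho_0-1$ lies in $(0,1)$.

  Put $g=g_N+f=o(\log N)$ and $\tilde t_m=t_m/c^g$.  Let $\mu=s_N/N$ and
  $n=\log_cN$, so that $1\le\mu=N^{o(1)}$.  The numbers $\tilde t_m$
  satisfy~\eqref{eq:steady} with $\mu/\rho_0$ in place of~$\mu$.  All the
  blocks considered below have length $(1+o(1))n$.

  \medskip\noindent\emph{A crossing.}
  Let $\Delta_j=\tilde t_{m'_j}-s_{m_j}$.  By~\eqref{eq:steady}
  and~\eqref{eq:speed}, $\Delta_j\sim\eta\mu m_j$ for $N\le m_j\le3cN$.
  Let $z$ be the power of $c$ in $[2\eta\mu N,2c\eta\mu N)$.  Let $j$ be
  the first round with $m_j\ge N$ and $\Delta_j\ge z$.  For large $N$ a
  round moves each head by at most one block.  So $j$ exists, and
  $(2-o(1))N\le m_j\le3cN$.  Also $\Delta_{j-1}<z$, which gives
  $0\le\Delta_j-z=O(\mu N^\theta)$.

  Put $U=s_{m_j}$, so that $U\sim z/\eta$.  By~\eqref{eq:steady}, for
  $0\le h\le N$,
  \begin{equation}\label{eq:near}
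    \begin{aligned}
      s_{m_j-h}&=U-(1+o(1))\,\mu h+O(\mu N^\theta),\\
      \tilde t_{m'_j-h}-z&=U-(1+o(1))\,\mu h/\rho_0+O(\mu N^\theta).
    \end{aligned}
  \end{equation}

  \medskip\noindent\emph{A common factor.}
  Let $c^l$ be the least power of $c$ that is at least
  $N^{1-\alpha}=N^{\theta+4\alpha}$.  Call \emph{cells} the intervals
  $[ic^l,(i+1)c^l)$ with $i\in\Z$.  We choose $H$ and $H_0=o(H)$ so that
  all the numbers~\eqref{eq:near} with $H_0\le h\le2MH$ lie in one cell.
  \begin{itemize}\itemsep0cm
  \item If $U$ is at distance more than $N^{\theta+2\alpha}$ from every
    multiple of~$c^l$, take $H=\lfloor N^{\theta+\alpha}\rfloor$ and
    $H_0=0$.  The cell is the one containing~$U$.
  \item Otherwise take $H=\lfloor N^{\theta+3\alpha}\rfloor$ and
    $H_0=N^{\theta+5\alpha/2}$.  The cell is the one that ends at the
    multiple of $c^l$ nearest to~$U$.
  \end{itemize}
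  For $h$ in this range, the integers $\lfloor s_{m_j-h}/c^l\rfloor$ and
  $\lfloor t_{m'_j-h}/c^{g+l}\rfloor$ are all congruent modulo $z/c^l$, and
  they are all at least $z/c^l$.  Their expansions are prefixes of
  $(s_{m_j-h})_c$ and $(t_{m'_j-h})_c$, because $l$ and $g+l$ are positive.
  So all the corresponding blocks of $x$ and~$y$ contain one word $W$ of
  length $\log_cz-l=(\alpha+o(1))n$.

  \medskip\noindent\emph{The second head must be fast.}
  Let $j'$ be a round with $m_{j'}=m_j-H$, and put $H'=m'_j-m'_{j'}$.  The
  rounds $j'+1,\ldots,j$ read $(1+o(1))Hn$ digits of~$x$.  They read at
  least as many digits of~$y$, and at most $M$ times as many.  Thus
  $(1-o(1))H\le H'\le(M+o(1))H$.  Since $m_{j'}\ge N$, the choice of $j$
  gives $\Delta_{j'}<z\le\Delta_j$.  By~\eqref{eq:steady}, and because
  $N^\theta=o(H)$, this implies
  \begin{equation}\label{eq:fast}
    H'\ge(\rho_0-o(1))H .
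  \end{equation}

  \medskip\noindent\emph{The second head is slow.}
  Among the blocks met in these rounds, all but the last $o(H)$ on each
  tape contain~$W$.  In each round the second head moves at least as far as
  the first.  So all but $o(H)$ of the blocks of $x$ read in these rounds
  have the following two properties: the block contains~$W$, and while it
  is being read, the block of~$y$ that follows the current one also
  contains~$W$.

  Take such a block and an occurrence $W=x[i+1..i+|W|]$ in it.  Consider
  the rounds whose $K$ digits of $x$ lie inside this occurrence.  They
  cover all but at most $2K$ of its digits.  Let $d_0$ be the offset when
  the first of them starts.  The next block of $y$ provides a $d$ with
  \[
    d_0\le d\le d_0+(2+o(1))n,\qquad y[i+d+1..i+d+|W|]=W .
  \]
  By $(*)$ and induction, each of these rounds ends with offset at
  most~$d$.  Together they therefore read at most $|W|+d-d_0\le3n$ digits
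  of~$y$.

  Do this for every such block.  The remaining rounds among
  $j'+1,\ldots,j$ read $(1-\alpha+o(1))Hn$ digits of~$x$, and at most $M$
  times as many digits of~$y$.  Hence
  \[
    H'\le\bigl((1-\alpha)M+3+o(1)\bigr)H .
  \]
  Since $(1-\alpha)M+3<M-3\le\rho_0$, this contradicts~\eqref{eq:fast}.
\end{proof}

\section{An algorithm for independent normal words}\label{sec:algo}

To write the word $y_i$ of Theorem~\ref{thm:algo}, keep a counter in base
$b_i$, initially equal to~$1$.  Repeatedly print the residues modulo $b$ of
its digits, most significant first, and then increment it.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
  Since $b$ divides~$b_i$, each residue modulo $b$ comes from the same
  number of digits in base~$b_i$.  So reduction modulo $b$ preserves
  normality.  For the same reason, the inverse image of a pattern under
  reduction is a pattern with the same length and density.  Its occurrences
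  in the original words are exactly the occurrences of the given pattern in
  the reduced words.  By Proposition~\ref{pro:words}, the words
  $\w_b(S),y_1,\ldots,y_k$ are therefore unalignable for every $k\ge1$, and
  so is any selection of at least two of them.  By
  Proposition~\ref{pro:unalign} they are mutually finite-state independent.

  On a Turing machine with one work tape and a write-only output tape,
  printing and incrementing the counter take time proportional to its
  length.  So $n$ symbols are written in time $O(n)$.  At that point the
  counter is at most $n+1$ and occupies $O(\log n)$ cells.
\end{proof}

The time bound is clearly optimal.  So is the space bound: a deterministic
machine that repeats a configuration writes an ultimately periodic word.  A
machine writing a normal word thus passes through $n$ different
configurations while it writes $n$ symbols, and this requires space
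$\Omega(\log n)$.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Davenport and Erd\H{o}s~\cite{DE} proved that concatenating the
  values of a polynomial gives a normal word.  For degree at least two the
  set of values is not large, and our proof does not control the low digits
  of the blocks.  Are the squares in base~$2$ independent of the squares in
  base~$3$?

\item Theorem~\ref{thm:dich} does not cover two different irregular sets in
  the same base.  Are there large sets $S$ and $S'$ such that $\w_b(S)$ and
  $\w_b(S')$ are finite-state independent?

\item Theorem~\ref{thm:algo} gives a partner computable in linear time for
  every word $\w_b(S)$ with $S$ large.  Does every normal word computable
  in linear time have such a partner?
\end{enumerate}

\end{document}
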